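\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand\ep{\varepsilon}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cE{\mathcal{E}}
\newcommand\mn{\medskip\noindent}

\title{Coexistence and dying out in spatial evolutionary games\\ with small selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider evolutionary games on $\ZZ^d$, $d\ge 3$, with payoff matrix ${\bf 1}+wG$ and $w>0$ small. Durrett proved that three strategies coexist if the replicator equation of a modified game has a convex repelling function. We show that it is enough for that equation to be robustly permanent. This covers every rock-paper-scissors game with an attracting fixed point. We also show that as $w\to0$ all stationary distributions that contain the three strategies approach the voter model equilibrium at the fixed point.

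In the other direction, suppose that the only Nash equilibrium is on the boundary and is quasi-strict, and that in each pair of strategies one can invade the other. We prove that the strategies missing from the equilibrium die out, even when two others continue to coexist. This solves Durrett's dying out problem in all of the cases he listed.

Both results extend to a class of games with any number of strategies, and we give a general coexistence criterion that applies to hypercycles of every length. A five strategy example shows that, in general, permanence does not pass from the replicator equation to the limiting reaction diffusion equation.
\end{abstract}

\tableofcontents

\section{Introduction}

In 1994 Durrett and Levin \cite{DL94} proposed that the fate of a stochastic spatial model can be read from an ordinary differential equation. In the simplest of their cases the ODE has one attracting fixed point, and the species present at that point should be the ones that persist in space. Twenty years later Durrett \cite{D14}, building on work of Cox, Durrett, and Perkins \cite{CDP}, identified the right ODE for evolutionary games with small selection. It is the replicator equation for a modified payoff matrix $H$. His main result on three strategy games gives coexistence when this equation has a \emph{repelling function}, that is, a convex Lyapunov function that blows up at the boundary. He constructed such functions for three classes of games. The following examples lie outside those classes.

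\begin{example}\label{exRPS}
{\bf Rock-paper-scissors.} Consider the matrix
\begin{equation}\label{gen33}
\begin{matrix}
 & 1 & 2 & 3\\
1 & 0 & \alpha_3 & \beta_2 \\
2 & \beta_3 & 0 & \alpha_1 \\
3 & \alpha_2 & \beta_1 & 0
\end{matrix}
\end{equation}
with $\alpha_i<0<\beta_i$, so that each strategy is beaten by the next. Solutions of the replicator equation converge to an interior point exactly when the determinant $\beta_1\beta_2\beta_3+\alpha_1\alpha_2\alpha_3$ is positive \cite[Theorem 7.7.2]{HS98}. The first open problem in \cite{D14} asks for conditions that give coexistence in space. We will show that this condition, applied to $H$, is sufficient.
\end{example}

\begin{example}\label{exMM}
{\bf Multiple myeloma.} In this game, one of the cancer models treated in \cite{D14}, osteoclasts, osteoblasts, and myeloma cells have payoffs
\[
\begin{matrix}
 & OC & OB & MM\\
OC & 0 & a & b \\
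OB & e & 0 & -d \\
MM & c & 0 & 0
\end{matrix}
\]
For many values of the five positive constants the replicator equation eliminates $OB$ or $MM$ and keeps the other two types. The third open problem in \cite{D14} is to prove that such eliminations also occur in space. The extinction theorem in \cite{CDP} concerns two types, so the population that remains is constant. Here the losing type must be removed from a population that never stops fluctuating.
\end{example}

\begin{example}\label{exHyp}
{\bf The hypercycle.} In this model of Eigen and Schuster there are $n$ molecules, each of which catalyzes the replication of the next. Thus $H_{i,i-1}>0$, with indices taken mod $n$, and all other entries are 0. The replicator equation preserves all of the types, but for $n\ge5$ its interior fixed point is unstable; see Chapter 12 of \cite{HS98}. We will prove coexistence in space for every $n$.
\end{example}

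Later work has taken other directions. Cox and Durrett \cite{CD16} studied the model on a finite torus. Nanda and Durrett \cite{ND17} formulated rules for predicting the behavior of three strategy games and tested them by simulation. To our knowledge the two problems just described have remained open.

\section{Overview}\label{sec:overview}

Let $d\ge3$, and let $p$ be a symmetric, irreducible, finite range probability kernel on $\ZZ^d$ with $p(0)=0$ and covariance $\sigma^2I$. Each site holds a strategy $\xi(x)\in\{1,\dots,n\}$ and has fitness
\[
\psi(x)=1+w\sum_y p(y-x)\,G(\xi(x),\xi(y)).
\]
Site $x$ copies site $y$ at rate $p(y-x)\psi(y)$ under Birth-Death updating, and at rate $p(y-x)\psi(y)/\sum_z p(z-x)\psi(z)$ under Death-Birth updating. All of our results hold for both rules. The modified game of \cite[Section 5]{D14} is, up to a positive factor,
\begin{equation}\label{Hdef}
H_{ij}=c_1G_{ij}+c_2(G_{ii}-G_{jj})+c_3(G_{ij}-G_{ji}),
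\end{equation}
where $c_1,c_2,c_3>0$ are probabilities for coalescing random walks that depend only on $p$ and the update rule.

Let $\Gamma$ be the simplex of probability vectors, with vertices $e_i$, and for $u\in\Gamma$ let
\[
f_i(u)=(Hu)_i-u\cdot Hu,\qquad F_i(u)=u_if_i(u).
\]
The replicator equation is $u'=F(u)$. It is \emph{permanent} if all interior solutions eventually stay in one compact subset of the interior, and \emph{robustly permanent} if this holds for all matrices near $H$. A point $q$ is a \emph{Nash equilibrium} if $f_i(q)\le0$ for all $i$. There is always at least one, and it is a fixed point. It is \emph{quasi-strict} if $f_i(q)<0$ whenever $q_i=0$.

When $w=0$ the spatial game is the voter model. Write $\nu_u$ for its equilibrium with frequencies $u$, and $\langle h\rangle_u$ for the mean of $h$ under $\nu_u$. Given a set $S$ of strategies, call an initial distribution \emph{$S$-admissible} if either
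\begin{itemize}
\item almost surely, for some $\varrho$, infinitely many balls of radius $\varrho$ contain all strategies in $S$; or
\item it is stationary, and almost surely all strategies in $S$ are present.
\end{itemize}
The first case includes every translation invariant law under which all strategies in $S$ are almost surely present. If $S=\{i\}$ it says only that there are infinitely many $i$'s.

Let $q\in\Gamma$ have support $S$. We say that the spatial game \emph{settles at $q$} if the following three statements hold.
\begin{itemize}
\item[(a)] For all small $w$ there is a translation invariant stationary distribution under which each strategy in $S$ occupies infinitely many sites, and no other strategy appears.
\item[(b)] For all small $w$, every $S$-admissible initial distribution, and every $x$, almost surely $\xi_t(x)\in S$ for all large $t$.
\item[(c)] If $h$ depends on finitely many sites then, as $w\to0$,
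\[
\limsup_{t\to\infty}\,\bigl|Eh(\xi_t(x+\cdot))-\langle h\rangle_q\bigr|\to0
\]
uniformly in $x$ and in the $S$-admissible initial distribution.
\end{itemize}
In particular, a stationary distribution that contains all strategies in $S$ then contains no others, and is close to $\nu_q$.

Adding a constant to a column of $H$ does not change $f$, so when $n=3$ we may and will suppose that $H$ has the form \eqref{gen33}. Call $H$ \emph{cyclic} if, for some labeling of the strategies, $\alpha_i\le0<\beta_i$ for all $i$.

\begin{theorem}\label{th:coex}
Let $n=3$. Suppose that there is no Nash equilibrium on the boundary of $\Gamma$, and that $\det H>0$ if $H$ is cyclic. Then there is a unique interior fixed point, and the spatial game settles at it.
\end{theorem}

The hypothesis is equivalent to robust permanence, and it holds whenever there is a repelling function; see Section \ref{ssec:compare}. So Theorem \ref{th:coex} contains the coexistence theorem of \cite[Section 8.1]{D14}. It also identifies the equilibrium frequencies, which \cite{D14} did only for almost constant sum games.

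\begin{theorem}\label{th:die}
Let $n=3$. Suppose that the only Nash equilibrium $q$ is on the boundary and is quasi-strict, and that $\max\{H_{ij},H_{ji}\}>0$ for all $i\neq j$. Then the spatial game settles at $q$. In particular, for small $w$ the three strategies cannot coexist.
\end{theorem}

This covers Examples 7.1A, 7.2A, 7.3A, 7.3C, and 7.3D of \cite{D14}, which make up the dying out problem posed there, and also Example 7.4A. Together, the two theorems treat every case of that classification in which the replicator equation has a globally attracting fixed point.

Both theorems rest on results for an arbitrary number of strategies. Call $H$ \emph{projectively stable} if there are $y_1,\dots,y_n>0$ such that
\begin{equation}\label{pstable}
\sum_{i,j}z_iH_{ij}y_jz_j<0\qquad\text{whenever $z\ne0$ and $\textstyle\sum_iz_i=0$.}
\end{equation}
The almost constant sum games of \cite[Section 8.4]{D14} satisfy this with $y_j\equiv1$.

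\begin{theorem}\label{th:stable}
A projectively stable game has a unique Nash equilibrium $q$. If $q$ is quasi-strict, and in particular if it is interior, then the spatial game settles at $q$.
\end{theorem}

Our general coexistence criterion is phrased in terms of the limiting PDE
\begin{equation}\label{PDE}
\partial_tu_i=\tfrac12\Delta u_i+u_if_i(u),\qquad u(t,x)\in\Gamma,\quad x\in\RR^d.
\end{equation}
An \emph{entire solution} is one defined for all $t\in\RR$. Let $\cE_S$ be the set of entire solutions with $u_i\equiv0$ for some $i\in S$, with the topology of locally uniform convergence. A probability measure on $\cE_S$ is \emph{invariant} if it is preserved by all shifts of space and time.

\begin{theorem}\label{th:general}
Let $S=\{1,\dots,n\}$. Suppose that there is a probability vector $\pi$ with support $S$ such that
\begin{equation}\label{crit}
\int\pi\cdot f(u(0,0))\,\mu(du)>0\qquad\text{for every invariant measure $\mu$ on $\cE_S$.}
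\end{equation}
Then all $n$ strategies coexist, in the sense of {\rm(a)}.
\end{theorem}

If \eqref{crit} is required only for constant solutions, it becomes Jansen's sufficient condition for permanence: $\pi\cdot f>0$ at every boundary fixed point \cite{Jan87}, \cite[Section 13.6]{HS98}. One would like that weaker condition to suffice. For the PDE it does not.

\begin{theorem}\label{th:counter}
There is a five strategy game that satisfies Jansen's condition, but for which \eqref{PDE} has a strictly positive, spatially periodic solution with $\sup_xu_5(t,x)\to0$.
\end{theorem}

Section \ref{sec:vmp} constructs the process and states the three facts we need about it, which are proved in Section \ref{sec:duality}. The method there is the duality of \cite{DN94,CDP}. We include proofs because we need several types, uniformity in the initial configuration, and one estimate that remains useful for a single individual.

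Section \ref{sec:pde} shows that \eqref{crit} keeps solutions of the PDE away from the boundary. The function $-\sum\pi_i\log u_i$ need not decrease pointwise, but it decreases on average along a Brownian path. This is a spatial version of the average Lyapunov functions of Hofbauer \cite{Hof81}, in the invariant measure form due to Schreiber \cite{Sch00}. Passing to entire solutions is a familiar substitute for a comparison principle; see, e.g., \cite{DGM19}. Sections \ref{sec:stable} and \ref{sec:three} prove convergence of the PDE to $q$. The point is that a Lyapunov function need only be convex after a projective change of variables, which is in the spirit of Weinberger's theorem on invariant convex sets \cite{Wei75}. The changes of variables come from the ODE theory of Zeeman \cite{Zee80} and Goh \cite{Goh76}.

Section \ref{sec:block} contains the block construction. In Section \ref{sec:die} we prove (b) by showing that the family of a losing individual is subcritical where the frequencies are near $q$, and that no line of descent can spend much time elsewhere. Section \ref{sec:ex} returns to the examples and proves Theorem \ref{th:counter}.

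We have not been able to settle the following questions.
\begin{itemize}
\item Simulations \cite{ND17} indicate that rock-paper-scissors games can coexist when $\det H\le0$. Our method does not apply, since spatially constant solutions of \eqref{PDE} are then not repelled by the boundary.
\item We have no result for bistable games, or for borderline games that are permanent but not robustly so.
\item We do not know if robust permanence implies coexistence when $n\ge4$. Theorem \ref{th:counter} concerns the PDE and does not decide this for the particle system.
\end{itemize}

\section{Voter model perturbations}\label{sec:vmp}

From now on $w=\ep^2$, time is sped up by $\ep^{-2}$, and site $x$ is regarded as located at $\hat x=\ep x/\sigma\in\RR^d$. Let $W$ be the set of sites within two $p$-steps of 0. Under either rule, $x$ copies $y$ at rate
\[
p(y-x)\bigl[\ep^{-2}+a_\ep(y-x,\xi(x+\cdot))\bigr],
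\]
where $a_\ep$ depends only on the strategies in $x+W$, is bounded in absolute value by a constant $A>0$, and converges as $\ep\to0$.

We build the process from independent Poisson processes of arrows. \emph{Neutral} arrows at $x$ pointing to $y$ occur at rate $(\ep^{-2}-A)p(y-x)$ and always make $x$ copy $y$. \emph{Selective} arrows occur at rate $2Ap(y-x)$. Each carries an independent uniform mark, and makes $x$ copy $y$ if the mark is less than $(A+a_\ep)/2A$. Tracing the copying events backward gives the \emph{ancestral line} of $(x,t)$, along which the strategy is constant.

A \emph{dual path} from $(x,t)$ moves backward in time and follows every neutral arrow it meets. When it meets a selective arrow at $z$, it may move to any site of $z+W$. Let $I^{x,t}_r$ be the set of positions of the dual paths after time $r$. The ancestral line is a dual path, and $\xi_t(x)$ is determined by the marked arrows met by the dual paths and the values of $\xi_{t-r}$ on $I^{x,t}_r$. The size of $I^{x,t}_r$ is dominated by a branching process that does not depend on $\ep$, so it has bounded second moment for $r\le1$. With $\lambda=2A(|W|-1)$, for nonnegative $\Phi$ we have
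\begin{equation}\label{m21}
E\sum_{\text{dual paths of duration }r}\Phi(\text{path})=e^{\lambda r}E\Phi(Z),
\end{equation}
where the walk $Z$ starts at $x$, makes $p$-steps at rate $\ep^{-2}-A$, and makes steps uniform on $W$ at rate $2A|W|$. The rescaled walk $\hat Z-\hat x$ converges to a standard Brownian motion $B$, and its increments have exponential moments bounded uniformly in $\ep$.

Let $P_r(x,y)$ be the transition kernel of the $p$-walk with rate $\ep^{-2}-A$, and let
\[
h^\ep_i(\xi)=\sum_yp(y)\,[A+a_\ep(y,\xi)]\,\bigl[1(\xi(y)=i)-1(\xi(0)=i)\bigr].
\]
If $m_i(t,x)=P(\xi_t(x)=i)$ and $\bar h_i(t,x)=Eh^\ep_i(\xi_t(x+\cdot))$, then the forward equation gives
\begin{equation}\label{duhamel}
m_i(t)=P_tm_i(0)+\int_0^tP_{t-r}\bar h_i(r)\,dr.
\end{equation}
Let $h_i=\lim_{\ep\to0}h^\ep_i$. The term containing $A$ has mean 0 under $\nu_u$, so the calculation of the reaction term in \cite[Sections 5 and 12]{D14} says that, for any number of strategies,
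\begin{equation}\label{react}
\langle h_i\rangle_u=u_if_i(u).
\end{equation}

In the next three lemmas $\xi_0$ is nonrandom, and all bounds are uniform in $\xi_0$.

\begin{lemma}\label{lem:var}
Fix $T$. Let $t\le T$, and let $Y_x\in[0,1]$ be a function of the marked arrows met by the dual paths from $(x,t)$. If $(c_x)$ is a probability vector, then $\operatorname{Var}(\sum_xc_xY_x)\to0$ as $\max_xc_x\to0$, uniformly in $t$, the $Y_x$, and small $\ep$.
\end{lemma}

Let $U_r(x)\in\Gamma$ have coordinates $\sum_yP_r(x,y)1(\xi_0(y)=i)$.

\begin{lemma}\label{lem:loc}
Let $h$ depend on the sites in a finite set $W'$, with $|h|\le1$, and let
\[
D_r(x)=\bigl|Eh(\xi_r(x+\cdot))-\langle h\rangle_{U_r(x)}\bigr|,\qquad 0<r\le1.
\]
There is a bounded function $e(\ep,r)$, depending on $h$ only through $W'$, such that $\limsup_{\ep\to0}e(\ep,r)\le C\sqrt r$ and the following hold.
\begin{itemize}
\item[(i)] $\sup_xD_r(x)\le e(\ep,r)$.
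\item[(ii)] If some strategy occupies only one site at time $0$, and $h=0$ whenever that strategy is absent from $W'$, then $\sum_xD_r(x)\le e(\ep,r)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:hydro}
Let $u$ solve \eqref{PDE} with $u(0,\cdot)=e_{\xi_0(x)}$ on each cell $\hat x+[0,\ep/\sigma)^d$. If $h$ depends on finitely many sites then, as $\ep\to0$,
\[
Eh(\xi_t(x+\cdot))-\langle h\rangle_{u(t,\hat x)}\to0
\]
uniformly in $x$ and in $t$ in compact subsets of $(0,\infty)$.
\end{lemma}

\section{Persistence in the PDE}\label{sec:pde}

We begin with some standard facts. For measurable initial data with values in $\Gamma$, equation \eqref{PDE} has a unique mild solution. It takes values in $\Gamma$ and is smooth for $t>0$. For $t\ge t_0>0$ its derivatives have bounds that do not depend on the data. Hence the set of entire solutions is compact, and if $t_j\to\infty$ then any sequence of shifted solutions $u^j(t_j+\cdot,x_j+\cdot)$ has a subsequence that converges to an entire solution. The Feynman-Kac formula
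\begin{equation}\label{FK}
u_i(t,x)=E\Bigl[u_i(t-T,x+B_T)\exp\int_0^Tf_i(u(t-s,x+B_s))\,ds\Bigr]
\end{equation}
shows that each coordinate of an entire solution is either positive everywhere or identically 0. Thus $\cE_S$ is compact. Let $\Lambda=\max_{i,u}|f_i(u)|$.

Let $Q_z=z+[0,1)^d$. Say that a solution is \emph{$\eta$-seeded} if $\int_{Q_0}u_i(0,x)\,dx\ge\eta$ for all $i\in S$. We will use two properties of the PDE. In the second, $q$ is a fixed point with support $S$. Distances in $\Gamma$ are measured in the sup norm.

\mn
(P) There is a $\delta_0>0$ such that for all $\eta,L>0$ there is a $T_0$ for which every $\eta$-seeded solution has $u_i(t,x)\ge\delta_0$ when $i\in S$, $t\ge T_0$, and $|x|\le L$.

\mn
(C) For all $\eta,L,\delta>0$ there is a $T_0$ for which every $\eta$-seeded solution has $|u(t,x)-q|\le\delta$ when $t\ge T_0$ and $|x|\le L$.

\begin{theorem}\label{th:persist}
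Let $S$ be any nonempty set of strategies. If \eqref{crit} holds for a probability vector $\pi$ with support $S$, then {\rm(P)} holds.
\end{theorem}

\begin{proof}
Let $g=\pi\cdot f$ and $V=-\sum_{i\in S}\pi_i\log u_i$.

\mn
{\it Step 1. Averaging.} We claim that there are $c,T>0$ such that
\begin{equation}\label{avg}
E\int_0^Tg(u(-s,B_s))\,ds>cT\qquad\text{for all }u\in\cE_S.
\end{equation}
If not, then for each integer $T$ there is a $u^T\in\cE_S$ for which the left side is at most 1. Let $\mu_T$ be the law of $u^T$ shifted by $(-s,B_s)$, where $s$ is uniform on $[0,T]$. For fixed $a\in\RR$ and $b\in\RR^d$, the total variation distance between the laws of $B_{s+a}+b$ and $B_s$ tends to 0 as $s\to\infty$. Hence the distance between $\mu_T$ and any fixed shift of $\mu_T$ tends to 0. A weak limit point of the $\mu_T$ is therefore an invariant measure on $\cE_S$ with $\int g\,d\mu\le0$, which contradicts \eqref{crit}.

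\mn
{\it Step 2. A drift inequality.} There are $K>0$ and $t_1\ge T+1$ such that every seeded solution satisfies
\begin{equation}\label{drift}
V(t,x)\le EV(t-T,x+B_T)-cT\qquad\text{if $t\ge t_1$ and $V(t,x)>K$.}
\end{equation}
Indeed, by \eqref{FK} and Jensen's inequality it is enough that $E\int_0^Tg(u(t-s,x+B_s))\,ds\ge cT$ at such points. Suppose this failed along a sequence of solutions and points with $t_j\to\infty$ and $V(t_j,x_j)\to\infty$. A limit of the shifted solutions would lie in $\cE_S$ and, by bounded convergence, would violate \eqref{avg}.

\mn
{\it Step 3. Optional stopping.} For an $\eta$-seeded solution and $i\in S$, \eqref{FK} gives
$u_i(t,y)\ge\eta e^{-\Lambda t}(2\pi t)^{-d/2}e^{-(|y|^2+d)/t}$. Hence
\begin{equation}\label{crude}
V(t,y)\le C_\eta+Ct+|y|^2/t\qquad\text{for }t\ge1.
\end{equation}
Let $\beta=c/(2C+2c)$. Given a large $t$, choose the integer $k$ so that $t'=t-kT$ lies in $[\beta t,\beta t+T)$. Let $X_j=V(t-jT,x+B_{jT})$, and let $\tau$ be the first $j$ with $X_j\le K$ or $j=k$. By \eqref{drift}, $X_{j\wedge\tau}-cT(j\wedge\tau)$ is a submartingale, which is integrable by \eqref{crude}. It follows that
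\[
V(t,x)\le K+E(X_k-ckT)^+ .
\]
Since $ckT-Ct'=ct-(C+c)t'\ge ct/2-(C+c)T$, \eqref{crude} implies
\[
X_k-ckT\le C'_\eta-\frac{ct}2+\frac{|x+B_{kT}|^2}{\beta t}.
\]
For $|x|\le L$ the last term is bounded in $L^2$ as $t\to\infty$, so $E(X_k-ckT)^+\to0$ uniformly. Thus $V(t,x)\le K+1$ once $t\ge T_0(\eta,L)$, and we can take $\delta_0=\min_{i\in S}e^{-(K+1)/\pi_i}$.
\end{proof}

Two simple lemmas will let us use this result inductively.

\begin{lemma}\label{lem:PtoC}
Suppose that {\rm(P)} holds, and that the constant $q$ is the only entire solution with $u_i\ge\delta_0$ for all $i\in S$. Then {\rm(C)} holds.
\end{lemma}

\begin{proof}
Take $\eta$-seeded solutions $u^j$, times $t_j\to\infty$, and points $|x_j|\le L$. Since $\delta_0$ does not depend on the radius in (P), every limit point of $u^j(t_j+\cdot,x_j+\cdot)$ has $u_i\ge\delta_0$ everywhere for $i\in S$. Hence $u^j(t_j,x_j)\to q$.
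\end{proof}

\begin{lemma}\label{lem:faces}
Suppose that for each nonempty $J\not\supset S$ the subgame on $J$ satisfies {\rm(C)} for some fixed point $q^J$. Suppose also that $\pi$ has support $S$, and that $\pi\cdot f>0$ at every fixed point whose support does not contain $S$. Then {\rm(P)} holds.
\end{lemma}

\begin{proof}
If $u\in\cE_S$ and $J$ is the set of its positive coordinates, then $u(t,0)\to q^J$ as $t\to\infty$. Under an invariant measure $u(t,0)$ has the same law as $u(0,0)$, so this law is carried by the points $q^J$. This gives \eqref{crit}.
\end{proof}

\section{Projectively stable games}\label{sec:stable}

Let $M(u)$ be a linear function that is positive along a solution of \eqref{PDE}. Since all coordinates diffuse at the same rate, the quotient rule gives
\begin{equation}\label{quot}
\mathcal{D}\Bigl(\frac{u_i}M\Bigr)=\frac{u_i}M\Bigl(f_i(u)-\frac{M(F(u))}{M(u)}\Bigr),
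\qquad\text{where}\quad \mathcal{D}=\partial_t-\tfrac12\Delta-\nabla\log M\cdot\nabla.
\end{equation}
The change of variables has introduced a drift. It is the same for every $i$, so it does not interfere with the maximum principle.

\begin{theorem}\label{th:stableC}
A projectively stable game has a unique Nash equilibrium $q$, and {\rm(C)} holds for $q$.
\end{theorem}

\begin{proof}
Take $y$ from \eqref{pstable} and let
\[
\hat H_{ij}=H_{ij}y_j,\qquad M=\sum_ju_j/y_j,\qquad v_i=\frac{u_i}{y_iM}.
\]
The map $u\mapsto v$ is a bijection of $\Gamma$ that preserves supports, and $Hu=M\hat Hv$. It therefore matches the Nash equilibria of $H$ with those of $\hat H$. Let $q$ be a Nash equilibrium, $S$ its support, and $\pi$ its image. For $v\ne\pi$,
\begin{equation}\label{ess}
(\pi-v)\cdot\hat Hv=(\pi-v)\cdot\hat H\pi-(\pi-v)\cdot\hat H(\pi-v)>0,
\end{equation}
since the first term on the right is nonnegative and \eqref{pstable} applies to the second. So no $v\ne\pi$ is a Nash equilibrium of $\hat H$.

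We prove (C) by induction on $n$, the case $n=1$ being trivial. Subgames are projectively stable, so the proper ones satisfy (C). If $u\ne q$ is a fixed point, then $(Hu)_i$ is constant on its support. Hence $u\cdot Hu=v\cdot Hu$, and $\pi\cdot f(u)=M(\pi-v)\cdot\hat Hv>0$. Lemma \ref{lem:faces} now gives (P).

Let $\mathcal K$ be the compact set of entire solutions with $u_i\ge\delta_0$ for $i\in S$. By \eqref{quot},
$\mathcal{D}v_i=Mv_i[(\hat Hv)_i-v\cdot\hat Hv]$.
The function $\Psi(v)=-\sum_{i\in S}\pi_i\log v_i$ is convex, so
\[
\mathcal{D}\Psi(v)\le-M(\pi-v)\cdot\hat Hv.
\]
Choose $u\in\mathcal K$ to maximize $\Psi(v(0,0))$. Since $\mathcal K$ is shift invariant, $\Psi(v)$ has a space-time maximum at $(0,0)$, and $\mathcal{D}\Psi(v)\ge0$ there. By \eqref{ess}, $v(0,0)=\pi$. But $\pi$ is the unique minimizer of $\Psi$ on $\Gamma$. Hence every element of $\mathcal K$ has $v\equiv\pi$, and Lemma \ref{lem:PtoC} completes the proof.
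\end{proof}

\section{Three strategy games}\label{sec:three}

In this section $H$ has the form \eqref{gen33}, and our goal is the following.

\begin{theorem}\label{th:threeC}
Under the hypotheses of Theorem \ref{th:coex} or Theorem \ref{th:die}, the Nash equilibrium $q$ is unique and {\rm(C)} holds for $q$.
\end{theorem}

\subsection{Two algebraic lemmas}

\begin{lemma}\label{lem:cyc}
A cyclic game with $\det H>0$ is projectively stable.
\end{lemma}

\begin{proof}
The three equations $H_{ij}y_j+H_{ji}y_i=1$, $i<j$, are solved by
\[
y_1=(\beta_1\beta_2-\alpha_3\beta_2+\alpha_1\alpha_3)/\det H>0
\]
and the numbers $y_2,y_3$ obtained by permuting the indices cyclically. The left side of \eqref{pstable} is then $\sum_{i<j}z_iz_j=-\frac12\sum_iz_i^2$.
\end{proof}

Now suppose that $H_{31},H_{32}>0$, so that 3 can invade each of the other strategies. In the Lotka-Volterra coordinates $v_i=u_i/u_3$, $i=1,2$, let
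\[
g_i(v)=\frac{(Hu)_i-(Hu)_3}{u_3}=r_i+b_{i1}v_1+b_{i2}v_2,\qquad r_i=H_{i3},\quad b_{ij}=H_{ij}-H_{3j}.
\]
Note that $b_{11},b_{22}<0$. A point with $u_3>0$ is a Nash equilibrium if and only if $g_i\le0$ and $v_ig_i=0$ for $i=1,2$. Let
\[
D=b_{11}b_{22}-b_{12}b_{21}=H_{31}H_{12}+H_{32}H_{21}-H_{12}H_{21}.
\]

\begin{lemma}\label{lem:row}
Suppose that $H_{31},H_{32}>0$ and that no Nash equilibrium has $u_3=0$. Then either $H$ is projectively stable, or $D\le0$ and all four $b_{ij}$ are negative.
\end{lemma}

\begin{proof}
Suppose first that $D>0$. If $y_3=0$ and $z_3=-z_1-z_2$, the left side of \eqref{pstable} is $\sum_{i,j\le2}z_ib_{ij}y_jz_j$. This is negative definite if
\[
4b_{11}b_{22}y_1y_2>(b_{12}y_2+b_{21}y_1)^2.
\]
As in \cite{Goh76}, we achieve this by taking $|b_{12}|y_2=|b_{21}|y_1$ if $b_{12}b_{21}\ne0$, and by taking $y_1/y_2$ very large or very small otherwise. By continuity \eqref{pstable} holds for small $y_3>0$.

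If $D\le0$, then $b_{12}b_{21}>0$. Suppose that both factors are positive. Then $H_{12},H_{21}>0$, and $(H_{12},H_{21},0)/(H_{12}+H_{21})$ is a fixed point at which $f_3=D/(H_{12}+H_{21})\le0$. This would be a Nash equilibrium with $u_3=0$.
\end{proof}

\subsection{Interior equilibrium}

Assume the hypotheses of Theorem \ref{th:coex}. By Theorem \ref{th:stableC} it is enough to show that $H$ is projectively stable. No vertex is a Nash equilibrium, so each column has a positive entry. If no row has two positive entries, then the game is cyclic and Lemma \ref{lem:cyc} applies.

Otherwise we may suppose that $H_{31},H_{32}>0$, and we must rule out the second alternative in Lemma \ref{lem:row}. There is a Nash equilibrium, necessarily interior, so $g(v^*)=0$ for some $v^*$ with positive coordinates. If all $b_{ij}<0$, this forces $r_1>0$. At the point $(r_1/|b_{11}|,0)$ we have $g_1=0$ and $g_2=v_2^*D/|b_{11}|$. If $D\le0$ this is a boundary Nash equilibrium, a contradiction.

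\subsection{Boundary equilibrium}

Assume the hypotheses of Theorem \ref{th:die}, and let $S$ be the support of $q$. We first check that some strategy in $S$ can invade both of the others. If $q=e_3$, then $H_{13},H_{23}<0$, so $H_{31},H_{32}>0$. If $S=\{1,3\}$, then $H_{13}q_3=H_{31}q_1$, so both entries are positive. In this case $e_2$ is not a Nash equilibrium, so $H_{12}$ or $H_{32}$ is positive. After relabeling we therefore have $H_{31},H_{32}>0$, and $S=\{3\}$ or $S=\{1,3\}$. By Lemma \ref{lem:row} and Theorem \ref{th:stableC}, it remains to treat the case in which all $b_{ij}<0$.

To prove (P) we use Lemma \ref{lem:faces}. A two strategy subgame with $\max\{H_{ij},H_{ji}\}>0$ is projectively stable, so it satisfies (C). If $S=\{3\}$, let $\pi=e_3$. If $S=\{1,3\}$, let $\pi=(\pi_1,0,1-\pi_1)$ with $\pi_1>0$ small. Then $\pi\cdot f>0$ at $e_1$ and $e_2$, and in the second case also at $e_3$. A fixed point in the interior of an edge that omits some $i\in S$ is not a Nash equilibrium, so there $\pi\cdot f=\pi_if_i>0$. This proves (P).

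Let $\mathcal K$ be the set of entire solutions with $u_i\ge\delta_0$ for $i\in S$. Let $\overline v_i$ and $\underline v_i$ be the maximum and minimum of $v_i(0,0)$ over $\mathcal K$. Using \eqref{quot} with $M=u_3$ gives $\mathcal{D}v_i=u_3v_ig_i(v)$. So $g_i\ge0$ where $v_i$ attains a positive maximum, and $g_i\le0$ where it attains a positive minimum. If $S=\{3\}$, then $g_1$ and $g_2$ are negative everywhere, so $\overline v_1=\overline v_2=0$ and $\mathcal K=\{q\}$.

Now let $S=\{1,3\}$, so that $\underline v_1>0$, and suppose that $\overline v_2>0$. The $g_i$ decrease in both variables, so
\[
g_1(\underline v_1,\overline v_2)\le0\le g_2(\underline v_1,\overline v_2).
\]
Among the points of the compact set $\{v\ge0:g_1\le0\le g_2\}$, choose one with the largest $v_2$. It has $g_2=0$, since otherwise we could increase $v_2$. It has $v_1g_1=0$, since otherwise we could decrease $v_1$ slightly and then increase $v_2$. It is therefore a Nash equilibrium with $v_2>0$, a contradiction. So $\overline v_2=0$, and now $g_1(\overline v_1,0)\ge0\ge g_1(\underline v_1,0)$ forces $\overline v_1=\underline v_1=q_1/q_3$. Again $\mathcal K=\{q\}$, and Lemma \ref{lem:PtoC} completes the proof of Theorem \ref{th:threeC}. \qed

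\subsection{Permanence and repelling functions}\label{ssec:compare}

We now justify the comments made after Theorem \ref{th:coex}. Its hypothesis implies that $H$ is projectively stable with an interior equilibrium. This is an open condition and, by Theorem \ref{th:stableC} for constant data, it makes the equilibrium globally attracting. So $H$ is robustly permanent.

Conversely, a cyclic game with $\det H\le0$ is not permanent, by the result quoted in Example \ref{exRPS}. If $x$ is a boundary Nash equilibrium, subtract a small constant from the rows outside its support. The stable manifold of $x$ then meets the interior, so the perturbed game is not permanent.

A repelling function in the sense of \cite{D14} is a continuous convex $\phi:\Gamma\to[0,\infty]$ that is infinite exactly on the boundary, satisfies $\phi(u)\le C(1+\sum_i|\log u_i|)$, and decreases at rate at least $c>0$ along solutions near the boundary. Its existence implies permanence, so we only have to exclude a boundary Nash equilibrium $x$. Let $u=(1-s)x+s(\frac13,\frac13,\frac13)$ with $s$ small. Then $f_i(u)\le C_1s$ for all $i$. With $\tau=1/(2C_1s)$, the point $\tilde u=u-\tau F(u)$ lies in $\Gamma$ and has $\tilde u_i\ge s/6$. Convexity gives $\phi(\tilde u)\ge\phi(u)+c\tau$, which contradicts the logarithmic bound as $s\to0$.

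\section{The block construction}\label{sec:block}

In view of Theorems \ref{th:persist}, \ref{th:stableC}, and \ref{th:threeC}, the next result implies Theorems \ref{th:coex}--\ref{th:general}.

\begin{theorem}\label{th:transfer}
If {\rm(P)} holds with $S=\{1,\dots,n\}$, then {\rm(a)} holds. If {\rm(C)} holds for a quasi-strict Nash equilibrium $q$, then the spatial game settles at $q$.
\end{theorem}

We prove (a) and (c) here, and (b) in the next section.

\subsection{Block events}

The construction has the following parameters: a time $T$, a finite set $\mathcal T\subset(0,T]$ containing $T$, a mesh $\ell$ with $1/\ell$ an integer, a level $\eta>0$, and thresholds $\theta_i$ with $\theta_i\ge\eta$ for $i\in S$. They must be chosen so that, for some $\zeta>0$, every $\eta/2$-seeded solution satisfies
\begin{equation}\label{input}
u_i(t,x)\ge\theta_i+3\zeta\qquad\text{for all $i$, $t\in\mathcal T$, and $x\in[-2,3]^d$.}
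\end{equation}
Under (P), take $\theta_i=\eta=\delta_0/2$, $\ell=1$, and $\mathcal T=\{T\}$ with $T$ large. Under (C), take
\begin{equation}\label{choiceC}
\eta=\tfrac12\min_{i\in S}q_i,\qquad\theta_i=q_i-\delta/n,\qquad 0<\delta\le\eta.
\end{equation}
There is then a $T_0=T_0(\delta)$ such that \eqref{input} holds for any $\mathcal T\subset[T_0,T]$, and $\ell$ is arbitrary.

For $z\in\ZZ^d$ and $k\ge0$, call $(z,k)$ \emph{occupied} if at time $kT$ each strategy in $S$ has frequency at least $\eta$ among the sites located in $Q_z$. Divide $\RR^d$ into the cubes $\ell Q_{z'}$, $z'\in\ZZ^d$, which we call $\ell$-cubes. Let $\mathcal G_{z,k}$ be the event that for each $t\in\mathcal T$, each $i$, and each $\ell$-cube in $z+[-2,3)^d$, a fraction at least $\theta_i$ of the sites $x$ in the cube have both of these properties:
\begin{itemize}
\item $\xi_{kT+t}(x)=i$;
\item all dual paths from $(x,kT+t)$ down to time $kT$ are located within distance $R$ of $z$.
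\end{itemize}
By \eqref{m21} we can fix $R$, independent of $\ep$, so that the second property fails with probability at most $\zeta$. Suppose $(z,k)$ is occupied and condition on the past up to time $kT$. By \eqref{input} and Lemma \ref{lem:hydro}, each of these finitely many fractions has mean at least $\theta_i+\zeta$ for small $\ep$. By Lemma \ref{lem:var} its variance tends to 0. So the conditional probability of $\mathcal G_{z,k}$ tends to 1 uniformly. On $\mathcal G_{z,k}$, all $(z',k+1)$ with $\|z'-z\|_\infty\le1$ are occupied.

Let $\omega(z,k)=0$ if $(z,k)$ is occupied and $\mathcal G_{z,k}$ fails, and let $\omega(z,k)=1$ otherwise. Given the past, the field $\omega(\cdot,k)$ has a range of dependence that does not depend on $\ep$. By the theorem of Liggett, Schonmann, and Stacey \cite{LSS97}, it dominates a product measure of density $1-\gamma$, where $\gamma=\gamma(\ep)\to0$. Applying this one level at a time on an enlarged probability space, we can declare sites \emph{open} independently with probability $1-\gamma$, in such a way that open sites have $\omega=1$ and the levels $\ge k$ are independent of the past up to time $kT$. Extend this independent field to $k<0$.

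\subsection{Oriented percolation}

Paths take steps from $(z,k)$ to $(z',k+1)$ with $\|z'-z\|_\infty\le1$. A path is open if all of its sites are. Call a site \emph{anchored} if it is the end of an open path that extends infinitely far into the past. The following estimate is proved in Section \ref{sec:contour}.

\begin{lemma}\label{lem:contour}
Let $\gamma$ be small. If the finite set $\mathcal A$ has at most one site in each level, then the probability that no site of $\mathcal A$ is anchored is at most $(2\gamma^{1/8})^{|\mathcal A|}$.
\end{lemma}

We also use two classical facts about supercritical oriented percolation. For our lattice they can be found in Theorem 1 and Section 4.2 of \cite{HSz}. First, any infinite set of sites in one level almost surely contains the start of an infinite open path. Second, there is a $\kappa>0$ such that, almost surely, if $(z_0,k_0)$ starts an infinite open path, then for all large $k$ every $(z,k)$ with $|z|\le\kappa k$ that can be reached by an open path from level $k_0$ can be reached by one from $(z_0,k_0)$.

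\begin{lemma}\label{lem:cone}
If $\ep$ is small and the initial distribution is $S$-admissible then, almost surely, for all large $k$ every anchored site $(z,k)$ with $|z|\le\kappa k$ is occupied and $\mathcal G_{z,k}$ occurs.
\end{lemma}

\begin{proof}
Occupation is passed along open paths. By the second fact it is enough to show that $P(\Omega_\infty)=1$, where $\Omega_\infty$ is the event that some occupied site starts an infinite open path.

Suppose that a ball of radius $\varrho$ contains all strategies in $S$ at time $kT$. Since $p$ is irreducible and $d\ge2$, a suitable finite sequence of neutral arrows moves one representative of each strategy far from the others, and then copies these representatives into any prescribed pattern on a nearby block. Hence that block is occupied at time $(k+1)T$ on an event that involves only arrows within a bounded distance of the ball and has probability at least $c(\varrho,\ep)>0$.

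For an admissible law of the first kind, infinitely many sites in level 1 are therefore occupied, and the first fact applies. For a stationary law, the Poincar\'e recurrence theorem shows that almost surely some ball around 0 contains all of $S$ at infinitely many times $kT$. At those times the conditional probability of $\Omega_\infty$ is bounded below, so L\'evy's 0-1 law implies that $\Omega_\infty$ occurs.
\end{proof}

Combining the last two lemmas, for every $z$ and every $S$-admissible initial distribution
\begin{equation}\label{occ}
\limsup_{k\to\infty}P((z,k)\text{ is not occupied})\le2\gamma^{1/8}.
\end{equation}

\mn
{\it Proof of} (a). Start from the uniform product measure on $S^{\ZZ^d}$, and take a limit point of the Ces\`aro averages of the laws at times $kT$. Since the process is Feller, this limit is preserved by the time $T$ transition. By \eqref{occ} it gives positive mass to the set $\Omega_S$ of configurations in which all strategies in $S$ are present. Averaging its evolution over $[0,T]$ produces a translation invariant stationary distribution $\nu$ on $S^{\ZZ^d}$. A lost strategy never returns, so $\nu(\Omega_S)>0$ and $\nu(\,\cdot\mid\Omega_S)$ is stationary. By translation invariance, a strategy that is present occupies infinitely many sites. \qed

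\mn
{\it Proof of} (c). Given $\delta'>0$, use (C) to find $t_1>0$ so that every $\eta/2$-seeded solution has $|\langle h\rangle_{u(t,x)}-\langle h\rangle_q|\le\delta'$ for $t\ge t_1$ and $x\in Q_0$. For large $t$ pick $k$ with $t-kT\in[t_1,t_1+T]$, and let $Q_z$ contain $\hat x$. Apply Lemma \ref{lem:hydro} from time $kT$ on the event that $(z,k)$ is occupied. By \eqref{occ}, the $\limsup$ in (c) is at most $\delta'+4\gamma^{1/8}\|h\|_\infty+o(1)$, uniformly as $\ep\to0$. \qed

\section{Dying out}\label{sec:die}

In this section (C) holds and $q$ is quasi-strict, with support $S\ne\{1,\dots,n\}$. Choose $c>0$ and $0<\delta\le\eta$ so that
\begin{equation}\label{negative}
f_i(u)\le-4c\qquad\text{if $i\notin S$ and $|u-q|\le3\delta$.}
\end{equation}
Say that a configuration is \emph{calm at $y$} if the frequencies are within $\delta$ of $q$ in every $\ell$-cube that meets the unit ball around $\hat y$. The \emph{descendants} of $y$ at time $s$ are the sites whose ancestral lines from time $s$ lead to $y$ at time 0. Let $N_y(s)$ be their number. By translation invariance and \eqref{m21}, for any $\xi_0$,
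\begin{equation}\label{anyfam}
EN_y(s)\le\sum_xP(y\in I^{x,s}_s)=E|I^{0,s}_s|\le e^{\lambda s}.
\end{equation}

\subsection{Families in a calm environment}

\begin{lemma}\label{lem:fam}
There are $s,\ell>0$ such that the following holds for small $\ep$. If $\xi_0$ is calm at $y$ and $\xi_0(y)\notin S$, then $EN_y(s)\le e^{-cs}$.
\end{lemma}

\begin{proof}
Let $i=\xi_0(y)$. Give $y$ and its descendants a new label $*$, with the same row and column of $G$ as $i$. The result is a spatial game with $n+1$ strategies. By \eqref{Hdef} and \eqref{react}, $\langle h_*\rangle_u=u_*f_i(u)$, where in evaluating $f_i$ we count the $*$'s as $i$'s. The function $h^\ep_*$ vanishes if there is no $*$ in $W$. Summing \eqref{duhamel} over $x$ and using Lemma \ref{lem:loc}(ii), we get
\begin{equation}\label{famint}
EN_y(s)\le1+\int_0^s\Bigl[\sum_xP_r(x,y)f_i(U_r(x))+Ce(\ep,r)\Bigr]dr+o(1),
\end{equation}
where the $o(1)$ comes from replacing $h_*^\ep$ by $h_*$.

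Let $\vartheta=P(|B_s|>1/2)$, and take $s\le1$ small enough that $\vartheta\le\delta$. Fix $r\in(0,s]$. If $\ell$ is small and then $\ep$ is small, the local central limit theorem shows that $P_r(x,\cdot)$ is close in total variation to a measure that is constant on each $\ell$-cube. Calmness then gives $|U_r(x)-q|\le3\delta$ whenever $|\hat x-\hat y|\le1/2$. Take the supremum of the integrand in \eqref{famint} over $y$ and the allowed $\xi_0$, and let $\ep\to0$ and then $\ell\to0$. By \eqref{negative}, the $\limsup$ is at most
\[
-4c+(4c+\Lambda)\vartheta+C\sqrt s.
\]
Fix $s$ so that this is at most $-2c$. The integrand is bounded, so by Fatou's lemma we can choose $\ell$ so that $EN_y(s)\le1-cs$ for all small $\ep$.
\end{proof}

\subsection{Proof of (b)}

Take $s$ and $\ell$ from Lemma \ref{lem:fam}, and let $\alpha=c/(4c+4\lambda)$. Use the block construction with \eqref{choiceC}. We may take $T_0$ to be a multiple of $s$. Choose an integer $N$ so that $T=Ns\ge T_0/\alpha$, and let $\mathcal T$ be the set of multiples of $s$ in $[T_0,T]$. Frequencies add up to 1, so on $\mathcal G_{z,k}$ the configuration is calm at every site in $Q_z$ at each time $kT+t$ with $t\in\mathcal T$.

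Fix $x$ and a large integer $K$, and let $m=\lfloor\sqrt K\rfloor$. We follow the ancestral line of $(x,KT)$ back through $m$ levels. For $0\le j\le mN$, let $x_j$ be its position at time $t_j=(K-m)T+js$, and let $Q_{z_j}$ contain $\hat x_j$. For $j<mN$ we say that step $j$ \emph{visits} the site $(z_j,\lfloor t_j/T\rfloor)$, and that it is \emph{calm} if $\xi_{t_j}$ is calm at $x_j$. The \emph{length} of the line is $\sum_j\|z_{j+1}-z_j\|_1$. We bound the probabilities of three events.

\mn
{\it 1. The line has length greater than $Mm$.} By \eqref{m21} and Chebyshev's inequality, this has probability at most
\[
e^{-Mm}e^{\lambda mT}\Bigl(Ee^{d+\|\hat Z_s-\hat Z_0\|_1}\Bigr)^{mN}\le e^{-m}
\]
for a suitable $M$ that does not depend on $\ep$.

\mn
{\it 2. The length is at most $Mm$, and in at least $\alpha m$ levels the line visits a site that is not anchored.} There are at most $e^{Mm}(\sum_ze^{-\|z\|_1})^{mN}$ possible sequences $(z_j)$. There are at most $(N+1)^m$ ways to select no more than one step from each level. By Lemma \ref{lem:contour}, the probability is at most $C_2^m(2\gamma^{1/8})^{\alpha m}$, where $C_2$ does not depend on $\ep$. This is at most $e^{-m}$ when $\ep$ is small.

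\mn
{\it 3. The length is at most $Mm$, $\xi_{KT}(x)\notin S$, and at most $2\alpha mN$ steps are not calm.} Consider a site $y$ with $\xi_{t_0}(y)\notin S$. Give each of its descendants at time $t_j$ a weight, equal to the product over the earlier steps of its line of $e^{cs}$ for a calm step and $e^{-\lambda s}$ for any other. By Lemma \ref{lem:fam}, \eqref{anyfam}, and the Markov property, the total weight is a supermartingale that starts at 1. On the event in question, $x$ has weight at least
\[
\exp\bigl(mT[c-2\alpha(c+\lambda)]\bigr)=e^{cmT/2},
\]
and its ancestor is one of at most $C_\ep m^d$ sites. So the probability is at most $C_\ep m^de^{-cmT/2}$.

\medskip
For fixed small $\ep$ all three bounds are summable in $K$. Hence, almost surely, none of the three events occurs when $K$ is large. The line then stays in the cone of Lemma \ref{lem:cone}. A step can therefore fail to be calm only if it starts within time $T_0$ of the beginning of a level, or lies in one of the fewer than $\alpha m$ levels in which the line visits a site that is not anchored. There are at most $2\alpha mN$ such steps. Since the third event does not occur, $\xi_{KT}(x)\in S$ for all large $K$.

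Finally, whenever $\xi_t(x)\notin S$, there is conditional probability at least $\exp(-(\ep^{-2}+A)T)$ that $x$ keeps its strategy until the next multiple of $T$. By L\'evy's 0-1 law the set of such $t$ is almost surely bounded. This proves (b) and completes the proof of Theorem \ref{th:transfer}. \qed

\section{Concrete examples}\label{sec:ex}

\subsection{Rock-paper-scissors}

Suppose that the original game $G$ is given by \eqref{gen33} with $\alpha_i<0<\beta_i$. Then $H=c_1[(1+\theta)G-\theta G^T]$ with $\theta=c_3/c_1$, and $H$ has the same sign pattern. The only boundary fixed points are the vertices, and each can be invaded. By Theorem \ref{th:coex}, the spatial game settles at the interior fixed point of $H$ if
\[
\prod_{i=1}^3\bigl[(1+\theta)\beta_i+\theta|\alpha_i|\bigr]>\prod_{i=1}^3\bigl[(1+\theta)|\alpha_i|+\theta\beta_i\bigr].
\]

\subsection{Multiple myeloma}

Number the strategies $1=OC$, $2=OB$, $3=MM$. The modified game has $H_{23}<0<H_{32}$. Suppose that its other four off-diagonal entries remain positive, and let
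\[
D_2=H_{21}H_{13}+H_{23}H_{31}-H_{13}H_{31},\qquad D_3=H_{31}H_{12}+H_{32}H_{21}-H_{12}H_{21}.
\]
Here $D_i$ has the sign of the growth rate of $i$ at the equilibrium of the other two strategies. An interior fixed point $\rho$ must have $(\rho_2,\rho_3)$ proportional to $(D_2,D_3)$, so there is none if the signs are opposite. By Theorem \ref{th:die}, if $D_3<0<D_2$ the myeloma cells die out and the two normal cell types coexist. If $D_2<0<D_3$ it is the osteoblasts that die out. If both numbers are positive, Theorem \ref{th:coex} applies.

\subsection{Hypercycles}

Let $H$ be as in Example \ref{exHyp}, with $n\ge2$. We check \eqref{crit} for the uniform $\pi$. Let $\mu$ be invariant on $\cE_S$. By conditioning, we may suppose that the set $J$ of positive coordinates is nonrandom. There is an $i\in J$ with $i-1\notin J$, and for this $i$ we have $f_i(u)=-u\cdot Hu\le0$. By invariance $\partial_tu_i$ and $\Delta u_i$ have mean 0, so $\int u_if_i\,d\mu=0$. Hence $u\cdot Hu=0$ almost surely, and $\pi\cdot f=\frac1n\sum_jH_{j,j-1}u_{j-1}>0$. Theorem \ref{th:general} now gives coexistence.

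\subsection{A permanent game whose PDE loses a strategy}

Here we prove Theorem \ref{th:counter}. The example is suggested by the simulations of Boerlijst and Hogeweg \cite{BH91}, in which waves protect a hypercycle from a parasite. For small $a,\delta>0$, define $H$ by
\[
(Hu)_i=u_{i-1}-au_{i-2}+u_5\quad(1\le i\le4),\qquad(Hu)_5=\Bigl(\frac{1-a}4+\delta\Bigr)(1-u_5),
\]
where $i-1$ and $i-2$ are reduced mod 4 to lie in $\{1,2,3,4\}$.

\mn
{\bf Jansen's condition.} We show that $\sum_if_i>0$ at every boundary fixed point $x$. The only one with $x_1x_2x_3x_4>0$ is $x^*=(\frac14,\frac14,\frac14,\frac14,0)$, where the sum is $\delta$. For those with $x_1x_2x_3x_4=0$, compactness allows us to take $a=\delta=0$. At $e_5$ the sum is 4. At any other such point there is an $i\le4$ with $x_i>0=x_{i-1}$, so $x\cdot Hx=x_5$. Then $\sum_{i\le4}f_i=1-x_5>0$, and $f_5$ is $0$ or $1/4$.

\mn
{\bf A periodic wave.} We look for a solution $U(x_1+ct)$ with $U_5\equiv0$, using the bifurcation argument of Kopell and Howard \cite{KH73}. The profile must solve $cU'=\frac12U''+F(U)$. On the face $u_5=0$, the linearization of $F$ at $x^*$ has eigenvalues $(a\pm\mathrm i)/4$ and $-(1+a)/4$. Each such eigenvalue $\vartheta$ gives two eigenvalues $z$ of the profile equation, the roots of $cz=z^2/2+\vartheta$.

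Let $k=\sqrt{a/2}$. When $c=1/(4k)$, the only roots on the imaginary axis are the simple pair $\pm\mathrm ik$. They cross it transversally, since $dz/dc=z/(z-c)$ has real part $k^2/(k^2+c^2)$. By the Hopf bifurcation theorem, for some $c$ there is a nonconstant periodic profile $U$ close to $x^*$. It does not depend on $\delta$.

\mn
{\bf The wave cannot be invaded.} On the face $u_5=0$ we have $f_5=\delta+\frac14\sum_{i\le4}f_i$. In the moving frame, the linearized equation for $u_5$ is therefore $\partial_t\varphi=(\mathcal L+\delta)\varphi$, where
\[
\mathcal L\varphi=\tfrac12\varphi''-c\varphi'+\tfrac14\sum_{i\le4}f_i(U)\,\varphi
\]
acts on functions with the period of $U$. Let $\Phi=(U_1U_2U_3U_4)^{1/4}$. The equations for the $U_i$ give
\[
\mathcal L\Phi=-\frac\Phi8\sum_{i\le4}\Bigl(\frac{U_i'}{U_i}-\frac{\Phi'}\Phi\Bigr)^2.
\]
This is not identically 0, because $U$ is not constant. Integrating against the positive eigenfunction of the adjoint shows that the principal eigenvalue $\lambda_0$ of $\mathcal L$ is negative. Now take $\delta<|\lambda_0|$.

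In the moving frame, $U$ is an equilibrium of a semilinear parabolic system on a circle. In the space of continuous functions it has a local stable manifold, tangent to the spectral subspace of the eigenvalues with negative real part \cite[Section 9.1]{Lun95}. Taking the fifth coordinate intertwines the full linearization with $\mathcal L+\delta$. So this subspace contains a vector whose fifth coordinate is the positive principal eigenfunction of $\mathcal L$. The stable manifold therefore contains an initial condition with all five coordinates strictly positive. Its solution converges uniformly to the wave, and so $\sup_xu_5(t,x)\to0$. \qed

\section{Proofs of the duality lemmas}\label{sec:duality}

\begin{proof}[Proof of Lemma \ref{lem:var}]
The duals from $x$ and $y$ use disjoint sets of arrows until they first share a site, so they can be coupled with independent copies up to that time. By \eqref{m21}, $|\operatorname{Cov}(Y_x,Y_y)|$ is at most $e^{2\lambda T}$ times the probability that $Z-Z'$ hits 0, where $Z$ and $Z'$ are independent and start from $x$ and $y$.

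On the original time scale, and for small $\ep$, the walk $Z-Z'$ has bounded steps and jumps at rate at most 3. So its hitting probability is at most 3 times its expected occupation time of 0. It contains as an independent summand a $p$-walk with rate at least 1, so it is at 0 at time $\tau$ with probability at most $C\tau^{-d/2}$. The times $\tau\ge\tau_0$ thus contribute at most $C\tau_0^{1-d/2}$. The contribution of $\tau\le\tau_0$ tends to 0 as $|x-y|\to\infty$, uniformly in $\ep$. Since $d\ge3$, the covariance tends to 0 uniformly as $|x-y|\to\infty$, and the result follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:loc}]
For $a\in W'$, let $X_a$ be the site reached from $(a,r)$ by following only neutral arrows down to time 0. These are coalescing rate 1 random walks run for time $\tau=(\ep^{-2}-A)r$. Let $\Pi$ be the random partition of $W'$ produced by running such walks forever. Define $X'$ by giving the classes of $\Pi$ independent positions with law $P_r(0,\cdot)$. Under $\nu_u$ the classes of $\Pi$ receive independent strategies with law $u$, so
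\[
Eh\bigl((\xi_0(x+X'_a))_{a\in W'}\bigr)=\langle h\rangle_{U_r(x)}.
\]

The total variation distance between the laws of $X$ and $X'$ tends to 0 as $\tau\to\infty$. To see this, use transience to choose $\tau_0$ so that a meeting of distinct walks after time $\tau_0$ is unlikely. Up to a small error, $\Pi$ is then the partition at time $\tau_0$, and the walks are independent afterwards. For fixed $y$ and $\tau_0$, a walk run from $y$ for time $\tau-\tau_0$ is asymptotically equal in total variation to one run from 0 for time $\tau$.

Couple $X'$ to the arrows so that $P(X\ne X')\to0$. Let $\mathcal B$ be the event that $X\ne X'$ or that one of the neutral lines meets a selective arrow. Then $P(\mathcal B)\le2A|W'|r+o(1)$. By translation invariance we may compute $D_r(x)$ by using these same arrows with the initial configuration $\xi_0(x+\cdot)$. Off $\mathcal B$ the two values of $h$ agree, so $D_r(x)\le2P(\mathcal B)$. This gives (i).

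For (ii), let $y$ be the exceptional site. The true value of $h$ is 0 unless $y-x\in\bigcup_aI^{a,r}_r$. The value computed from $X'$ is 0 unless $y-x$ is one of the $X'_a$. Summing over $x$ and using the Cauchy-Schwarz inequality,
\[
\sum_xD_r(x)\le E\Bigl[|W'|+\sum_a|I^{a,r}_r|\,;\,\mathcal B\Bigr]\le CP(\mathcal B)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hydro}]
Fix $T$ and a small $r>0$, and let $t\in[r,T]$. By the Markov property at time $t-r$ and Lemma \ref{lem:loc}(i),
\[
Eh(\xi_t(x+\cdot))=E\langle h\rangle_U+O(e(\ep,r)),\qquad\text{where }U_i=\sum_yP_r(x,y)1(\xi_{t-r}(y)=i).
\]
By Lemma \ref{lem:var} the variance of $U_i$ tends to 0, and by \eqref{duhamel} its mean is $m_i(t,x)+O(r)$. The function $u\mapsto\langle h\rangle_u$ is a polynomial. Letting $\ep\to0$ and then $r\to0$ gives
\begin{equation}\label{replace}
Eh(\xi_t(x+\cdot))-\langle h\rangle_{m(t,x)}\to0,
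\end{equation}
uniformly in $x$, $\xi_0$, and $t$ in compact subsets of $(0,T]$. In particular $\bar h_i=F_i(m)+o(1)$, by \eqref{react}.

Now compare \eqref{duhamel} with
\[
u(t)=e^{t\Delta/2}u(0)+\int_0^te^{(t-r)\Delta/2}F(u(r))\,dr.
\]
By the local central limit theorem, $P_t(x,\cdot)$, spread uniformly over the cells, approaches the heat kernel in $L^1$, uniformly for $t$ in compact subsets of $(0,T]$. On such sets $u$ is also uniformly continuous in space. Hence $D(t)=\sup_x|m(t,x)-u(t,\hat x)|$ satisfies
\[
D(t)\le\chi_\ep(t)+C\int_0^tD(r)\,dr,
\]
where $\chi_\ep$ is bounded, does not depend on $\xi_0$, and tends to 0 uniformly on compact subsets of $(0,T]$. By Gronwall's inequality $D\to0$ in the same sense. With \eqref{replace}, this proves the lemma.
\end{proof}

\section{Proof of the contour estimate}\label{sec:contour}

To prove Lemma \ref{lem:contour}, allow only the backward steps from $(z,k)$ to $(z,k-1)$ and to $(z+(1,0,\dots,0),k-1)$. Space-time then splits into independent planes, so we may suppose that $\mathcal A$ lies in one of them. Identify this plane with $\ZZ^2$ so that the steps go north and east, and the levels are the antidiagonals.

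Let $\mathcal C$ be the set of sites that can be reached from $\mathcal A$ by a path whose sites, except possibly the last, are open. Thus $\mathcal A\subset\mathcal C$, and if no site of $\mathcal A$ is anchored then $\mathcal C$ is finite. Each nearest neighbor component of $\mathcal C$ contains a point of $\mathcal A$, and its outer boundary is a circuit in the dual lattice. Suppose the circuit has length $l$. Then the component meets at most $l$ levels, so it contains at most $l$ points of $\mathcal A$. Half of the edges of the circuit face north or east, and the site just inside such an edge belongs to the component and is closed. So the circuit determines at least $l/4$ closed sites, and these sets of sites are disjoint for different components.

We can therefore describe the event by choosing a subset of $\mathcal A$ and a circuit around each chosen point, with total length $L\ge|\mathcal A|$. Each such choice has probability at most $\gamma^{L/4}\le\gamma^{|\mathcal A|/8}\gamma^{L/8}$. There are at most $l3^l$ circuits of length $l$ around a given point. Summing over the choices, the probability is at most
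\[
\gamma^{|\mathcal A|/8}\Bigl(1+\sum_{l\ge4}l3^l\gamma^{l/8}\Bigr)^{|\mathcal A|}\le(2\gamma^{1/8})^{|\mathcal A|}
\]
when $\gamma$ is small. \qed

\end{document}
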